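\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Uniform very ampleness]{Uniform very ampleness of adjoint bundles
for fibrations over curves and for blow-ups at points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\length}{length}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We prove Fujita's very ampleness conjecture, up to the value of the constant,
for all projective manifolds fibered over a curve with relatively nef
anticanonical divisor, and for all blow-ups of Fano or Calabi--Yau manifolds
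at finitely many points. The constant depends only on the dimension.
Both results come from a Lefschetz-type principle for log canonical pairs,
in which the canonical class is bounded only along one divisor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

Let $L$ be an ample divisor on a smooth projective variety $X$ of dimension
$n$. Fujita \cite{fujita} conjectured that $K_X+mL$ is basepoint-free for
$m\geq n+1$ and very ample for $m\geq n+2$. For $n\geq 3$, no bound on $m$ in
terms of $n$ alone is known to give very ampleness. In this paper we prove the
following theorem, which provides such a bound for large classes of varieties
in every dimension. For a finite subscheme $Z\ne\emptyset$ of a variety $X$,
we write
$$
\nu(Z)=\sum_{x\in Z}\mult_xX\cdot\length\OO_{Z,x}.
$$
This is the length of $Z$ when $X$ is smooth.

\begin{thm}[Uniform separation of finite subschemes]\label{thm1.1}
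Let $(X,\Delta)$ be a projective log canonical pair of dimension $n\geq 2$,
let $L$ be an ample Cartier divisor on $X$, and let $\tau\geq 0$ be an integer.
Let $S\neq 0$ be a smooth, possibly disconnected, Cartier divisor on $X$ such
that $S\cap\Supp\Delta=\emptyset$ and $|S|$ is basepoint-free.
Let $f\colon X\to Y$ be the morphism defined by $|S|$. Assume that
\begin{itemize}
\item[(i)] $\tau L|_S-K_S$ is nef, and
\item[(ii)] $\tau L-(K_X+\Delta)$ is $f$-nef.
\end{itemize}
Let $Z\subset X$ be a finite subscheme and let $M$ be a Cartier divisor with
$$
M\equiv K_X+\Delta+mL,\qquad m\geq 30\,(\tau+n^2)\,n^{2n-1}\,\nu(Z).
$$
Then $H^0(X,\OO_X(M))\to H^0(Z,\OO_Z(M))$ is surjective.
\end{thm}

A divisor is called {\em $k$-very ample} if its sections separate every
subscheme of length $k+1$. When $S$ is a sum of fibers, Theorem \ref{thm1.1}
gives:

\begin{cor}[Fibrations over curves]\label{cor1.2}
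Let $X$ be a smooth projective variety of dimension $n\geq 2$ with a morphism
onto a curve $C$ such that $-K_X$ is nef over $C$. Let $L$ be any ample divisor
on $X$. Then $K_X+mL$ is very ample for
$$
m\geq 60\,n^{2n+1},
$$
and is $k$-very ample for $m\geq 30(k+1)n^{2n+1}$.
\end{cor}

This covers every Fano--Mori contraction of a projective manifold onto a curve,
and every projective manifold of Kodaira dimension one with semi-ample canonical
divisor. The bound is independent of the genus of $C$, of the singular fibers,
and of the degree of $L$ on the fibers. When $f$ is birational, we get:

\begin{cor}[Blow-ups at points]\label{cor1.3}
Let $X_0$ be a smooth projective variety of dimension $n\geq 2$ such that
$-K_{X_0}$ is nef, for instance $X_0=\mathbb P^n$. Let $X$ be the blow-up of
$X_0$ at any finite set of distinct points and let $L$ be any ample divisor on
$X$. Then $K_X+mL$ is very ample for
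$$
m\geq 120\,n^{2n+1},
$$
and is $k$-very ample for $m\geq 60(k+1)n^{2n+1}$.
\end{cor}

If $\tau L-K_X$ is nef on the whole of $X$, then a bounded multiple of $L$ is
basepoint-free by \cite{as}, and very ampleness follows from
Castelnuovo--Mumford regularity. The next example shows that this argument
cannot prove Corollaries \ref{cor1.2} and \ref{cor1.3}. Neither can an argument
that needs a lower bound for Seshadri constants.

\begin{ex}[{Miranda, see \cite[Example 5.2.1]{laz}}]\label{ex1.4}
Fix an integer $e\geq 2$. For $d\gg 0$, take an integral plane curve of degree
$d$ with a point $x$ of multiplicity $e$, and a general curve of degree $d$.
They span a pencil whose members are all integral. Let $T$ be the blow-up of
the $d^2$ base points, let $E$ be one of the exceptional curves, and let $F$ be
the strict transform of the first curve. Then $L=2F+E$ is ample, and
$$
L\cdot F=1,\qquad K_T\cdot F=d(d-3).
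$$
Thus the Seshadri constant of $L$ at $x$ is at most $1/e$, and $\tau L-K_T$ is
not nef for $\tau<d(d-3)$. No three base points are collinear, so the projection
from one of them makes $T$ a conic bundle over $\mathbb P^1$.
Hence $T$ satisfies the hypotheses of both corollaries. The product
$T\times\mathbb P^{n-2}$ satisfies those of Corollary \ref{cor1.2}, and
$L\boxtimes\OO(1)$ has Seshadri constant at most $1/e$ along a subvariety of
codimension two.
\end{ex}

Let us compare these statements with earlier work. Uniform bounds for the
freeness of $K_X+mL$ go back to Angehrn and Siu \cite{as}. Han \cite{han}
obtained a linear bound, and a proof of the sharp bound is given in
\cite{openai}. For log canonical pairs, Fujino proved effective freeness in
\cite{fujino-as}, and in \cite{fujino-span} he extended the relative spannedness
theorem of Andreatta and Wi\'sniewski \cite{aw} for Fano--Mori contractions.

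Much less is known about very ampleness. Reider \cite{reider} settled the case
of surfaces. The bounds of Demailly \cite{demailly} and Siu \cite{siu} hold in
every dimension but concern $2K_X+mL$. For $K_X+mL$, the results closest to ours
are the following. Dao \cite{dao} proved the conjecture for projective bundles
over curves (see also \cite{butler}). Dumitrescu and Postinghel
\cite[Section 3.3]{dp} proved it for blow-ups of $\mathbb P^n$ at points in
general position, under a restriction on the number of points or on the
multiplicities of $L$. These authors obtain the constant $n+2$. Our constants
are much larger, and we do not prove a uniform bound for arbitrary $X$.

\medskip

The main step toward Theorem \ref{thm1.1} is the following passage from
relative sections to global sections. It needs no hypothesis on the special
fibers of $f$.

\begin{thm}[Lefschetz-type principle]\label{thm1.5}
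We keep the notation and the assumptions of Theorem \ref{thm1.1}, except that
we do not assume {\em (ii)}. Let $U\subset Y$ be an open neighborhood of $f(Z)$.
Then for every section of $\OO_X(M)$ over $f^{-1}(U)$ there is a global section
of $\OO_X(M)$ with the same restriction to $Z$.
\end{thm}

The proof does not produce a multiplier ideal with isolated zeros. Its main
ingredient is a vanishing theorem that tolerates a small failure of nefness
(Theorem \ref{thm4.2}). Several of the techniques are borrowed. Bounding the
zero scheme of a multiplier ideal by a volume count is an idea of
\cite{demailly} and \cite{eln}. The induction on the dimension of centers is
modeled on \cite{as}, and Lemma \ref{lem3.1} is a form of the
Kawamata--Shokurov method. The use of regularity for Frobenius direct images in
Lemma \ref{lem3.2} follows \cite{keeler}.

The paper is arranged as follows. Section \ref{sec2} lists the results that we
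quote, and Section \ref{sec3} contains three lemmas. The vanishing theorem is
proved in Section \ref{sec4}. We prove Theorem \ref{thm1.5} in Section
\ref{sec5}, and deduce Theorem \ref{thm1.1} and its corollaries in Section
\ref{sec6}.

The ground field is $\mathbb C$, except in the proof of Lemma \ref{lem3.2}.
Varieties are integral, and the boundary of a log canonical pair is an
effective $\mathbb Q$-divisor.

\section{Preliminaries}\label{sec2}

Our references for pairs and for positivity are \cite{fujino-fund} and
\cite{laz}.

\subsection{Known results}

We need three theorems on log canonical pairs.

\begin{thm}\label{thm2.1}
Let $(X,\Delta)$ be a projective log canonical pair of dimension $n$.
Let $L$ be an ample Cartier divisor and let $P$ be a Cartier divisor on $X$.
\begin{itemize}
\item[(i)] $K_X+\Delta+(n+1)L$ is nef \cite[Corollary 1.2]{fujino-span}.
\item[(ii)] If $P-(K_X+\Delta)$ is ample, then $H^i(X,\OO_X(P))=0$ for $i>0$
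\cite[Theorem 8.1]{fujino-fund}.
\item[(iii)] If $P-(K_X+\Delta)-\binom{n+1}{2}L$ is ample, then $|P|$ is
basepoint-free \cite{as, fujino-as}.
\end{itemize}
\end{thm}

We also use the following standard facts.

\begin{thm}\label{thm2.2}
Let $W$ be a projective variety of dimension $w\geq 1$.
\begin{itemize}
\item[(i)] {\em (Siu).} If $A$ and $B$ are nef $\mathbb Q$-Cartier divisors with
$A^w>wA^{w-1}\cdot B$, then $A-B$ is big \cite[Theorem 2.2.15]{laz}.
\item[(ii)] {\em (Lech).} If $Z\subset W$ is a finite subscheme, then
$\length(\OO_W/\mathcal I_Z^k)\leq\nu(Z)k^w+O(k^{w-1})$
\cite[Theorem 3]{lech}.
\item[(iii)] {\em (Fujita).} If $A$ is an ample Cartier divisor, then there is
$q_0$ such that $H^1(W,\OO_W(qA+P))=0$ for all $q\geq q_0$ and all nef Cartier
divisors $P$ \cite[Theorem 1.4.35]{laz}.
\item[(iv)] {\em (Mumford).} Let $G$ be ample and basepoint-free. If a coherent
sheaf $\mathcal F$ is $0$-regular, that is, $H^i(W,\mathcal F(-iG))=0$ for all
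$i>0$, then $\mathcal F$ is globally generated \cite[Theorem 1.8.5]{laz}.
This holds in any characteristic.
\end{itemize}
\end{thm}

\subsection{Multiplier ideals}

Let $(X,\Delta)$ be a log canonical pair of dimension $n$ and let $\mathfrak b$
be a nonzero ideal sheaf. On a log resolution $\mu\colon T\to X$, write
$K_T+\Delta_T=\mu^*(K_X+\Delta)$ and $\mathfrak b\OO_T=\OO_T(-G)$. For $c>0$,
the {\em multiplier ideal} is
$$
\JJ(X,\Delta;\mathfrak b^c)=\mu_*\OO_T(-\lfloor\Delta_T+cG\rfloor).
$$
Let $\mathfrak b_\bullet$ be a graded system of ideals with
$\mathfrak b_q\neq 0$ for $q\gg 0$. The ideal
$\JJ(X,\Delta;\mathfrak b_q^{1/q})$ is the same for all sufficiently divisible
$q$, and we denote it by $\JJ(X,\Delta;\mathfrak b_\bullet)$.

\begin{thm}\label{thm2.3}
With this notation, the following inclusions hold.
\begin{itemize}
\item[(i)] {\em (Skoda).} $\JJ(X,\Delta;\mathfrak b^n)\subset\mathfrak b$.
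\item[(ii)] {\em (Subadditivity).} On the smooth locus of
$X\setminus\Supp\Delta$, we have
$\mathfrak b_q\subset\JJ(X,\Delta;\mathfrak b_\bullet)^q$ for every $q\geq 1$.
\end{itemize}
\end{thm}

For (i), see \cite[Theorem 9.6.21]{laz}, and \cite[Section 5]{dfh} for singular
$X$. For (ii), see \cite{del} and \cite[Theorems 11.1.19 and 11.2.3]{laz}.

\subsection{Adjoint divisors}

The following terminology will shorten our inductions.

\begin{defn}\label{def2.4}
Let $T$ be a smooth projective variety and let $\alpha$ be a
$\mathbb Q$-divisor on $T$. A Cartier divisor $N$ on $T$ is
{\em $\alpha$-adjoint} if
$$
N-K_T-B-\alpha
$$
is ample for some $\mathbb Q$-divisor $B$ with simple normal crossing support
and with coefficients in $[0,1]$.
\end{defn}

\begin{rem}\label{rem2.5}
Since ampleness is an open condition, we can always take $\lfloor B\rfloor=0$.
The Kawamata--Viehweg vanishing theorem therefore applies to an $\alpha$-adjoint
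divisor $N$. If $\alpha$ is nef, then $H^i(T,\OO_T(N))=0$ for $i>0$.
If $g\colon T\to X$ is a morphism and $\alpha$ is a pull-back from $X$, then
$R^ig_*\OO_T(N)=0$ for $i>0$.
\end{rem}

\section{Three lemmas}\label{sec3}

The first lemma joins two adjoint divisors by adding one prime divisor at a
time.

\begin{lem}\label{lem3.1}
Let $T$ be a smooth projective variety and let $N$ be a Cartier divisor on $T$.
Let $\alpha$ and $\Gamma'\geq\Gamma''$ be $\mathbb Q$-divisors such that
$\Supp\Gamma'\cup\Supp\Gamma''$ has simple normal crossings. Assume that
$N-K_T-\Gamma'-\alpha$ and $N-K_T-\Gamma''-\alpha$ are ample. Then there is a
sequence
$$
N-\lfloor\Gamma'\rfloor=P_0\leq P_1\leq\cdots\leq P_l
=N-\lfloor\Gamma''\rfloor
$$
such that each $E_j=P_j-P_{j-1}$ is a prime component of $\Gamma'-\Gamma''$ and
$P_j|_{E_j}$ is $\alpha|_{E_j}$-adjoint.
\end{lem}

\begin{proof}
Put $\Gamma_u=(1-u)\Gamma'+u\Gamma''$ for $0\leq u\leq 1$. Then
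$N-K_T-\Gamma_u-\alpha$ is ample. The function
$u\mapsto\lfloor\Gamma_u\rfloor$ is nonincreasing and left continuous, and it
jumps at finitely many rational numbers $u\in[0,1)$. Immediately after such a
number $u$, it drops by a sum $F_1+\cdots+F_k$ of distinct components of
$\Gamma'-\Gamma''$. These have integral coefficients in $\Gamma_u$, so they do
not appear in the fractional part $\{\Gamma_u\}$.

We add them one by one. For $1\leq i\leq k$, put
$$
P=N-\lfloor\Gamma_u\rfloor+F_1+\cdots+F_i,\qquad
B=\{\Gamma_u\}+F_1+\cdots+F_{i-1}.
$$
Then $P-(K_T+F_i)-B-\alpha=N-K_T-\Gamma_u-\alpha$ is ample. Restricting to
$F_i$, we see that $P|_{F_i}$ is $\alpha|_{F_i}$-adjoint.
\end{proof}

For an ideal sheaf $\mathfrak a$ and a Cartier divisor $N$ on a projective
scheme $V$, let
$$
\gamma(\mathfrak a,N)=h^0(V,\OO_V(N))-h^0(V,\mathfrak a\otimes\OO_V(N))
$$
be the number of conditions that $\mathfrak a$ imposes on $|N|$. It is the rank
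of the restriction map from $H^0(V,\OO_V(N))$ to
$H^0(V,\OO_V(N)\otimes\OO_V/\mathfrak a)$. We have
\begin{equation}\label{eq3.1}
\gamma(\mathfrak a,N)\leq\gamma(\mathfrak a,N+Q)
\quad\text{if $|Q|$ is basepoint-free.}
\end{equation}
To see this, multiply by a section of $\OO_V(Q)$ that vanishes at no associated
point of $\OO_V/\mathfrak a$. The second lemma bounds $\gamma$ by its asymptotic
counterpart.

\begin{lem}\label{lem3.2}
Let $V$ be a smooth projective scheme of pure dimension $d$ and let
$\mathfrak a$ be an ideal sheaf on $V$. Let $N$ and $G$ be ample Cartier
divisors such that $|G|$ is basepoint-free, and put $P=N+(d+1)G$. Then
\begin{equation}\label{eq3.2}
q^d\,\gamma(\mathfrak a,N)\leq\gamma(\mathfrak a^{(d+1)q},qP)
\end{equation}
for infinitely many positive integers $q$.
\end{lem}

\begin{proof}
\setcounter{step}{0}
We argue by reduction modulo $p$.

\begin{step}\label{3.2-step1}
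Suppose first that the ground field is algebraically closed of characteristic
$p>0$. We prove \eqref{eq3.2} for every large power $q$ of $p$.

Let $\Phi\colon V\to V$ be the $q$-th power Frobenius morphism. The sheaf
$$
\mathcal E=\Phi_*\OO_V\otimes\OO_V((d+1)G)
$$
is locally free of rank $q^d$. For $1\leq i\leq d$ and $q\gg0$, Serre vanishing
gives
$$
H^i(V,\mathcal E(-iG))=H^i(V,\OO_V(q(d+1-i)G))=0.
$$
So $\mathcal E$ is globally generated by Theorem \ref{thm2.2} (iv).
A general map $\OO_V^{\oplus q^d}\to\mathcal E$ is then an isomorphism at the
finitely many associated points of $\OO_V/\mathfrak a$. Hence it becomes
injective after tensoring with $\OO_V(N)\otimes\OO_V/\mathfrak a$. In other
words, the map $\OO_V(N)^{\oplus q^d}\to\Phi_*\OO_V(qP)$ induces an injection
$$
\bigl(\OO_V(N)\otimes\OO_V/\mathfrak a\bigr)^{\oplus q^d}\hookrightarrow
\Phi_*\bigl(\OO_V(qP)\otimes\OO_V/\mathfrak a^{[q]}\bigr),
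$$
where $\mathfrak a^{[q]}$ is generated by the $q$-th powers of local sections of
$\mathfrak a$. Comparing the images of the global sections, we get
$$
q^d\gamma(\mathfrak a,N)\leq\gamma(\mathfrak a^{[q]},qP).
$$

Near each point, $\mathfrak a$ has a reduction $\mathfrak c$ generated by at
most $d$ elements. Thus there is $r$, independent of $q$, with
$\mathfrak a^{dq+r}\subset\mathfrak c^{dq}\subset\mathfrak a^{[q]}$ near that
point. Since $V$ is quasi-compact, we have
$\mathfrak a^{(d+1)q}\subset\mathfrak a^{[q]}$ for $q\gg 0$. This gives
\eqref{eq3.2}.
\end{step}

\begin{step}
Over $\mathbb C$, choose models of all the data over a finitely generated
subring $R\subset\mathbb C$. After localizing $R$, the hypotheses hold on every
geometric fiber, and $\gamma(\mathfrak a,N)$ has the same value on all of them.
By generic freeness, we may also assume that
$\bigoplus_k\mathfrak a^k/\mathfrak a^{k+1}$ is flat over $R$. Then all the
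powers $\mathfrak a^k$ are flat over $R$ and commute with base change.

Fix a geometric fiber of characteristic $p>0$. For $q\gg 0$, the number
$h^0(\OO(qP))$ is an Euler characteristic, so it is the same on this fiber and
on $V$. The number $h^0(\mathfrak a^{(d+1)q}\otimes\OO(qP))$ is upper
semicontinuous. Therefore the right hand side of \eqref{eq3.2} is at least as
large on $V$ as on the chosen fiber, and Step \ref{3.2-step1} finishes the
proof. \qedhere
\end{step}
\end{proof}

For the rest of the paper, $(X,\Delta)$, $L$, $\tau$, and $|S|$ are as in
Theorem \ref{thm1.5}. We write $H$ for the linear equivalence class of the given
divisor $S$, and from now on the letter $S$ stands for a general member of
$|H|$. We put
$$
b=\tau+n^2.
$$
The third lemma records all that we need from assumption (i).

\begin{lem}\label{lem3.3}
A general member $S\in|H|$ is smooth and lies in the smooth locus of
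$X\setminus\Supp\Delta$. Moreover, the following properties hold.
\begin{itemize}
\item[(i)] The divisors $(bL-H)|_S$ and $(bL\pm(K_X+\Delta))|_S$ are nef.
\item[(ii)] If $P$ is a Cartier divisor on $S$ and $P-bL|_S$ is nef, then $|P|$
is basepoint-free.
\end{itemize}
\end{lem}

\begin{proof}
Consider the members of $|H|$ that are smooth, are disjoint from $\Supp\Delta$,
and on which $(\tau+1)L-(K_X+\Delta+H)$ is ample. They form an open set, which
contains the given divisor by adjunction. The variety $X$ is smooth along any
smooth Cartier divisor.

Both $H$ and $K_X+\Delta+(n+1)L$ are nef by Theorem \ref{thm2.1} (i).
Since $b\geq\tau+n+2$, we get (i). Since $(\tau+1)L|_S-K_S$ is ample and
$b-\tau-1\geq\binom n2$, we get (ii) by applying Theorem \ref{thm2.1} (iii) to
each component of $S$.
\end{proof}

\section{A vanishing theorem}\label{sec4}

Let $g\colon T\to X$ be a morphism from a smooth projective variety and let $N$
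be a Cartier divisor on $T$. We define
$$
\rho(N)=\chi(T,\OO_T(N))-\chi(T,\OO_T(N-g^*H)).
$$
For a smooth prime divisor $E$ on $T$, which we map to $X$ by $g|_E$, we have
\begin{equation}\label{eq4.1}
\rho(N)=\rho(N-E)+\rho(N|_E).
\end{equation}
For suitable $N$, this additive invariant bounds the degree of $g(T)\cap S$.
In this section, $t$, $\delta$, and $\Lambda$ are nonnegative rational numbers.

\begin{lem}\label{lem4.1}
Assume that $N$ is $g^*(tL-\delta H)$-adjoint with $t\geq(n+\delta)b$.
Put $\mathcal G=g_*\OO_T(N)$, $W=g(T)$, and $w=\dim W$. Then
$$
\rho(N)=h^0(S,\mathcal G\otimes\OO_S)\geq 0
$$
for general $S\in|H|$. If $\mathcal G\neq 0$ and $w\geq 1$, then
$\rho(N)\geq L^{w-1}\cdot H\cdot W$.
\end{lem}

\begin{proof}
If $W\cap S=\emptyset$, then all the numbers in the statement are zero.
Otherwise, let $B$ be as in Definition \ref{def2.4}. By Bertini's theorem,
$T_S=g^*S$ is smooth and $T_S+B$ has simple normal crossing support.
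We have $R^1g_*\OO_T(N-T_S)=0$ by Remark \ref{rem2.5}, so
$$
\mathcal G\otimes\OO_S=g_*\OO_{T_S}(N).
$$
By adjunction, the restriction of $N-jb\,g^*L$ to each component of $T_S$ is
$\alpha_j$-adjoint, where $\alpha_j$ is the pull-back of
$$
\bigl((t-jb)L-(1+\delta)H\bigr)\big|_S.
$$
For $0\leq j\leq n-1$ we have $t-jb\geq(1+\delta)b$, so $\alpha_j$ is nef by
Lemma \ref{lem3.3} (i). Remark \ref{rem2.5} now shows that
$\rho(N)=\chi(T_S,\OO_{T_S}(N))$ equals $h^0(S,\mathcal G\otimes\OO_S)$, and
that
\begin{equation}\label{eq4.2}
H^i(S,\mathcal G\otimes\OO_S(-jbL))=0
\quad\text{for $i>0$ and $0\leq j\leq n-1$.}
\end{equation}

Assume that $\mathcal G\neq 0$. Then $\mathcal G$ is a torsion-free sheaf on $W$
of some rank $r\geq 1$. By Lemma \ref{lem3.3} (ii), $w$ general sections of
$\OO_S(bL)$ define a finite morphism $\pi\colon W\cap S\to\mathbb P^{w-1}$.
The sheaf $\pi_*(\mathcal G\otimes\OO_S)$ has rank $r(bL)^{w-1}\cdot H\cdot W$.
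It is $0$-regular by \eqref{eq4.2}, and hence globally generated. So the
dimension of its space of sections is at least its rank.
\end{proof}

We come to the vanishing theorem. Note that $tL-\delta H$ need not be nef on
$g(T)$.

\begin{thm}\label{thm4.2}
Let $N$ be a $g^*(tL-\delta H)$-adjoint divisor on $T$ and put $w=\dim g(T)$.
Assume that
$$
\delta\rho(N)\leq\Lambda\qquad\text{and}\qquad
t\geq(n+\delta)b+w(n\Lambda+1).
$$
Then $H^i(T,\OO_T(N))=0$ for every $i>0$.
\end{thm}

\begin{proof}
\setcounter{step}{0}
We use induction on $w$. The higher direct images of $\OO_T(N)$ under $g$ vanish
by Remark \ref{rem2.5}. So the theorem is clear if $w=0$ or $g_*\OO_T(N)=0$, and
we exclude these cases. Put $W=g(T)$ and $c=n\Lambda+1$.

\begin{step}
We first show that $cL-\delta H$ is big on $W$.

Since $L^w\cdot W$ is a positive integer, Lemma \ref{lem4.1} gives
$$
w\delta\,L^{w-1}\cdot H\cdot W\leq w\delta\rho(N)\leq n\Lambda
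<c\,L^w\cdot W.
$$
Thus Theorem \ref{thm2.2} (i) applies. By pulling back from $W$, we obtain an
effective $\mathbb Q$-divisor
$$
D\equiv g^*(cL-\delta H)\qquad\text{with}\qquad\dim g(\Supp D)<w.
$$
\end{step}

\begin{step}
Next we connect $N$ to a divisor without higher cohomology.

Take $B$ as in Definition \ref{def2.4} with $\lfloor B\rfloor=0$, and let $A$ be
the ample divisor $N-K_T-B-g^*(tL-\delta H)$. Let $\sigma\colon T'\to T$ be a
log resolution of $(T,B+D)$. Put $h=g\circ\sigma$ and
$K_{T'}+B'=\sigma^*(K_T+B)$. Choose a small effective exceptional
$\mathbb Q$-divisor $\Theta$ such that $A'=\sigma^*A-\Theta$ is ample and
$\lfloor B'+\Theta\rfloor=\lfloor B'\rfloor$. We set
$$
\Gamma''=B'+\Theta,\qquad\Gamma'=\Gamma''+\sigma^*D.
$$
Then we have
\begin{align}
\sigma^*N-K_{T'}-\Gamma'&\equiv A'+(t-c)h^*L,\label{eq4.3}\\
\sigma^*N-K_{T'}-\Gamma''&\equiv A'+h^*(tL-\delta H).\label{eq4.4}
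\end{align}
As $L$ and $H$ are nef, Lemma \ref{lem3.1} applies to $\sigma^*N$ with
$\alpha=h^*((t-c)L-\delta H)$. Let $P_0\leq\cdots\leq P_l$ and $E_1,\ldots,E_l$
be the resulting divisors.

By \eqref{eq4.3}, the divisor $P_0$ is $(t-c)h^*L$-adjoint, so it has no higher
cohomology. The divisor $P_l-\sigma^*N=-\lfloor B'\rfloor$ is effective and
exceptional, so $\sigma_*\OO_{T'}(P_l)=\OO_T(N)$. By \eqref{eq4.4} and Remark
\ref{rem2.5}, we have $R^i\sigma_*\OO_{T'}(P_l)=0$ for $i>0$. Hence $P_l$ has
the same cohomology as $N$, and $\rho(P_l)=\rho(N)$.
\end{step}

\begin{step}
Finally we apply the induction hypothesis to each $E_j$.

By \eqref{eq4.1}, we have
$$
\rho(N)=\rho(P_0)+\sum_{j=1}^l\rho(P_j|_{E_j}).
$$
Since $t-c\geq(n+\delta)b$, every term on the right is nonnegative by Lemma
\ref{lem4.1}. Therefore $\delta\rho(P_j|_{E_j})\leq\Lambda$. Moreover,
$P_j|_{E_j}$ is $\alpha|_{E_j}$-adjoint, $\dim h(E_j)\leq w-1$ because
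$E_j\subset\Supp\sigma^*D$, and
$$
t-c\geq(n+\delta)b+(w-1)(n\Lambda+1).
$$
By induction, $P_j|_{E_j}$ has no higher cohomology. The exact sequences
$$
0\to\OO_{T'}(P_{j-1})\to\OO_{T'}(P_j)\to\OO_{E_j}(P_j)\to 0
$$
show that the same is true for $P_l$, and hence for $N$. \qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm1.5}}\label{sec5}

Here is the plan. We consider the divisors in the class $aL+\delta H$ that are
very singular along $Z$, where $a<m$ is fixed. They define multiplier ideals
$\JJ_\delta\subset\mathcal I_Z$, which grow with $\delta$. For $\delta=0$, the
group $H^1(X,\JJ_\delta\otimes\OO_X(M))$ vanishes, but we know nothing about the
zero scheme of $\JJ_\delta$. For large $\delta$, the zero scheme lies in fibers
of $f$, but the usual vanishing theorem does not apply. We show that the zero
scheme of $\JJ_\delta$ has size $O(1/\delta)$ along $S$. This is what Theorem
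\ref{thm4.2} needs in order to carry the vanishing from $\delta$ to $2\delta$.

\begin{proof}[Proof of Theorem \ref{thm1.5}]
\setcounter{step}{0}
Put $\lambda=n^{2n-1}\nu(Z)$, so that $m\geq 30b\lambda$. Note that $m$ is
rational. Choose an integer $a$ with $\frac34m\leq a\leq\frac45m$ and put
$t=m-a-1$. Since $\lambda>n\geq 2$ and $b\geq n^2$, we have
\begin{equation}\label{eq5.1}
na\geq m+(n+2)b,\qquad a>n!\,n^n\nu(Z),
\end{equation}
and
\begin{equation}\label{eq5.2}
t\geq 6b\lambda-1\geq(n+2\lambda)b+n(2n\lambda+1).
\end{equation}

\begin{step}\label{5-step1}
We define the ideals $\JJ_\delta$.

For integers $q\geq 1$ and $i\geq 0$, put
$$
R_{q,i}=H^0(X,\OO_X(qaL+iH)),\qquad
V_{q,i}=H^0(X,\mathcal I_Z^{nq}\otimes\OO_X(qaL+iH)).
$$
By Theorem \ref{thm2.2} (ii), we have
\begin{equation}\label{eq5.3}
\dim R_{q,i}/V_{q,i}\leq\length(\OO_X/\mathcal I_Z^{nq})
\leq n^n\nu(Z)q^n+O(q^{n-1}).
\end{equation}
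In particular, $V_{q,0}\neq 0$ for $q\gg 0$ by \eqref{eq5.1}. Since $|H|$ is
basepoint-free, the base ideal of $V_{q,i}\subset R_{q,i}$ grows with $i$.
For a rational number $\delta\geq 0$, let $\mathfrak b_q(\delta)$ be the base
ideal of $V_{q,\lfloor\delta q\rfloor}$. These ideals form a graded system, and
we put
$$
\JJ_\delta=\JJ(X,\Delta;\mathfrak b_\bullet(\delta)).
$$
Since $\mathfrak b_q(\delta)\subset\mathcal I_Z^{nq}$, Theorem \ref{thm2.3} (i)
gives
\begin{equation}\label{eq5.4}
\JJ_\delta\subset\JJ(X,\Delta;\mathcal I_Z^n)\subset\mathcal I_Z.
\end{equation}
\end{step}

\begin{step}\label{5-step2}
Let $S\in|H|$ be any member that has the properties in Lemma \ref{lem3.3} and is
disjoint from $Z$. Put $r(\delta)=\gamma(\JJ_\delta\OO_S,M|_S)$. We claim that
\begin{equation}\label{eq5.5}
\delta\,r(\delta)\leq\lambda.
\end{equation}

We may assume that $\delta>0$. Put $\mathfrak a=\JJ_\delta\OO_S$ and
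$P=(M+nbL)|_S$. By Lemma \ref{lem3.3} (i), the divisors $M-(m-b)L$ and
$(m+b)L-M$ are nef on $S$. By Lemma \ref{lem3.3} (ii) and \eqref{eq5.1}, the
divisors
$$
bL|_S,\qquad M|_S,\qquad naL|_S-P
$$
are therefore ample and basepoint-free. Lemma \ref{lem3.2} with $d=n-1$ gives
infinitely many $q'$ such that
$(q')^{n-1}r(\delta)\leq\gamma(\mathfrak a^{nq'},q'P)$. We take such a $q'$
large and put $q=nq'$. By \eqref{eq3.1}, we get
\begin{equation}\label{eq5.6}
(q/n)^{n-1}r(\delta)\leq\gamma\bigl(\mathfrak a^q,(qaL+iH)|_S\bigr)
\quad\text{for all $i\geq 0$.}
\end{equation}

Let $1\leq i\leq\lfloor\delta q\rfloor$. We regard $R_{q,i-1}$ as the subspace
of $R_{q,i}$ of sections that vanish on $S$. By Theorem \ref{thm2.2} (iii),
$$
R_{q,i}/R_{q,i-1}=H^0(S,\OO_S(qaL+iH)).
$$
We have $V_{q,i}\cap R_{q,i-1}=V_{q,i-1}$ because $S\cap Z=\emptyset$. So
$V_{q,i}/V_{q,i-1}$ is the image of $V_{q,i}$ in this space. The base ideal of
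$V_{q,i}$ is contained in $\mathfrak b_q(\delta)$, and
$\mathfrak b_q(\delta)\subset\JJ_\delta^q$ near $S$ by Theorem \ref{thm2.3}
(ii). Thus the image of $V_{q,i}$ lies in
$H^0(S,\mathfrak a^q\otimes\OO_S(qaL+iH))$. Together with \eqref{eq5.6}, this
gives
$$
\dim R_{q,i}/V_{q,i}-\dim R_{q,i-1}/V_{q,i-1}\geq(q/n)^{n-1}r(\delta).
$$
We sum over $i$ and use \eqref{eq5.3} to obtain
$$
\lfloor\delta q\rfloor(q/n)^{n-1}r(\delta)\leq n^n\nu(Z)q^n+O(q^{n-1}).
$$
Letting $q\to\infty$, we get \eqref{eq5.5}.
\end{step}

\begin{step}\label{5-step3}
We prove that $H^1(X,\JJ_{2\lambda}\otimes\OO_X(M))=0$.

Choose rational numbers
$$
0=\delta_0<\delta_1<\cdots<\delta_s=2\lambda
$$
such that $\delta_{k+1}=2\delta_k$ for $k\geq 1$. We take $s$ so large that
$\delta_1h^0(S,\OO_S(M))\leq 2\lambda$ for every $S\in|H|$. Then, for $S$ as in
Step \ref{5-step2}, we have
\begin{equation}\label{eq5.7}
\delta_{k+1}\,r(\delta_k)\leq 2\lambda\quad\text{for $0\leq k<s$.}
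\end{equation}
This holds by the choice of $s$ for $k=0$, and by \eqref{eq5.5} for $k\geq 1$.

Fix a sufficiently divisible $q$, so that $q\delta_k$ is an integer and
$\mathfrak b_q(\delta_k)$ computes $\JJ_{\delta_k}$ for every $k$. Let
$\mu\colon T\to X$ be a common log resolution of $(X,\Delta)$ and these ideals,
obtained by a sequence of blow-ups. Write
$$
K_T+\Delta_T=\mu^*(K_X+\Delta),\qquad
\mathfrak b_q(\delta_k)\OO_T=\OO_T(-qG_k).
$$
Then $G_0\geq G_1\geq\cdots\geq G_s$, and $\mu^*(aL+\delta_kH)-G_k$ is nef.
Choose an effective $\mathbb Q$-divisor $\Theta$, supported on the exceptional
divisors of the blow-ups, such that $\mu^*L-\Theta$ is ample. We put
$$
\Gamma_k=\Delta_T+G_k+\Theta,\qquad N_k=\mu^*M-\lfloor\Gamma_k\rfloor.
$$
If $\Theta$ is small enough, then
$\mu_*\OO_T(N_k)=\JJ_{\delta_k}\otimes\OO_X(M)$ for every $k$. The divisor
\begin{equation}\label{eq5.8}
\begin{split}
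&\mu^*M-K_T-\Gamma_k-\mu^*(tL-\delta_kH)\\
&\qquad\equiv\bigl(\mu^*(aL+\delta_kH)-G_k\bigr)+(\mu^*L-\Theta)
\end{split}
\end{equation}
is ample. So $N_k$ is $\mu^*(tL-\delta_kH)$-adjoint, and in particular
$H^1(T,\OO_T(N_0))=0$.

Now we choose $S$ general. It contains no associated point of any
$\OO_X/\JJ_{\delta_k}$, so
$\JJ_{\delta_k}\otimes\OO_S=\JJ_{\delta_k}\OO_S$. By \eqref{eq5.2} and Lemma
\ref{lem4.1}, we have
\begin{equation}\label{eq5.9}
\rho(N_k)=h^0(S,\OO_S(M))-r(\delta_k).
\end{equation}

Let $k<s$ and assume that $H^1(T,\OO_T(N_k))=0$. By \eqref{eq5.8} and the
nefness of $H$, Lemma \ref{lem3.1} applies to $\mu^*M$ and
$\Gamma_k\geq\Gamma_{k+1}$ with $\alpha=\mu^*(tL-\delta_{k+1}H)$. We get a
sequence
$$
N_k=P_0\leq\cdots\leq P_l=N_{k+1}
$$
such that each $P_j|_{E_j}$ is $\alpha|_{E_j}$-adjoint. The numbers
$\rho(P_j|_{E_j})$ are nonnegative by Lemma \ref{lem4.1}. Their sum is
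$r(\delta_k)-r(\delta_{k+1})$ by \eqref{eq4.1} and \eqref{eq5.9}. Hence
\eqref{eq5.7} gives
$$
\delta_{k+1}\,\rho(P_j|_{E_j})\leq 2\lambda.
$$
By \eqref{eq5.2}, Theorem \ref{thm4.2} applies to $E_j\to X$ with
$\delta=\delta_{k+1}$ and $\Lambda=2\lambda$. It gives
$H^1(E_j,\OO_{E_j}(P_j))=0$ for every $j$. Therefore
$H^1(T,\OO_T(N_{k+1}))=0$.

By induction, we have $H^1(T,\OO_T(N_s))=0$. The Leray spectral sequence then
gives $H^1(X,\JJ_{2\lambda}\otimes\OO_X(M))=0$.
\end{step}

\begin{step}
It remains to lift sections.

Let $Z'$ be the closed subscheme defined by $\JJ_{2\lambda}$. It contains $Z$ by
\eqref{eq5.4}. By \eqref{eq5.5}, the integer $r(2\lambda)$ is at most $1/2$, so
it is zero. Since $M|_S$ is basepoint-free, this means that
$Z'\cap S=\emptyset$. So the projective set $f(Z')$ misses a hyperplane, and is
therefore finite.

Take a section of $\OO_X(M)$ over $f^{-1}(U)$. We restrict it to the connected
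components of $Z'$ that lie over $f(Z)$, and extend it by zero to the other
components. By Step \ref{5-step3}, the resulting element of
$H^0(Z',\OO_{Z'}(M))$ lifts to $X$. The lift agrees with the given section on
$Z$. \qedhere
\end{step}
\end{proof}

\section{Proof of Theorem \ref{thm1.1}}\label{sec6}

Theorem \ref{thm1.5} leaves us with a relative problem, which assumption (ii)
lets us solve by the usual regularity argument.

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The divisor $(\tau+1)L-(K_X+\Delta)$ is $f$-ample. So we can choose an integer
$u\gg 0$ such that $(\tau+1)L'-(K_X+\Delta)$ is ample, where $L'=L+uH$.
Since $b-\tau-1\geq\binom{n+1}2$, the system $|bL'|$ is basepoint-free by
Theorem \ref{thm2.1} (iii). Let $\pi\colon X\to\mathbb P^r$ be the finite
morphism that it defines.

Put $\ell=\length Z$ and $M'=M+vH$ for an integer $v\geq mu$. We have
$m>(\ell-1+n)b$. Hence
$$
M'-jbL'-(K_X+\Delta)\equiv(m-jb)L'+(v-mu)H
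$$
is ample for $j\leq\ell-1+n$. Put $\mathcal F=\pi_*\OO_X(M')$. By Theorem
\ref{thm2.1} (ii), the sheaf $\mathcal F(1-\ell)$ is $0$-regular, and so it is
globally generated.

The scheme-theoretic image $\overline Z$ of $Z$ under $\pi$ has length at most
$\ell$. Therefore the forms of degree $\ell-1$ restrict onto
$H^0(\overline Z,\OO_{\overline Z}(\ell-1))$. It follows that
$H^0(\mathbb P^r,\mathcal F)$ maps onto
$H^0(\mathbb P^r,\mathcal F\otimes\OO_{\overline Z})$. Since $Z$ is a closed
subscheme of the finite scheme $\pi^{-1}(\overline Z)$, the map
$$
H^0(X,\OO_X(M'))\to H^0(Z,\OO_Z(M'))
$$
is surjective.

Let $U\subset Y$ be the complement of a hyperplane section that misses $f(Z)$.
Then $\OO_X(M')\simeq\OO_X(M)$ on $f^{-1}(U)$. So every element of
$H^0(Z,\OO_Z(M))$ extends to $f^{-1}(U)$. By Theorem \ref{thm1.5}, it extends to
$X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
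Let $S$ be the pull-back of a general very ample divisor on $C$. It is a
disjoint union of smooth fibers, so $-K_S=-K_X|_S$ is nef. The morphism defined
by $|S|$ contracts the same curves as $X\to C$. Hence Theorem \ref{thm1.1}
applies with $\Delta=0$, $\tau=0$, and $\nu(Z)=k+1$. Very ampleness is the case
$k=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.3}]
Let $\sigma\colon X\to X_0$ be the blow-up of the points $x_i$, with exceptional
divisors $E_i$. Write $L=\sigma^*L_0-\sum a_iE_i$, where $a_i>0$ because $L$ is
ample. For a subvariety $V\subset X_0$ of dimension $d\geq 1$ with strict
transform $V'$, we have
$$
L_0^d\cdot V=L^d\cdot V'+\sum_i a_i^d\mult_{x_i}V>0.
$$
So $L_0$ is ample by the Nakai--Moishezon criterion. Since $-K_{X_0}$ is nef and
$n^2>\binom{n+1}2$, the system $|n^2L_0|$ is basepoint-free by Theorem
\ref{thm2.1} (iii).

Let $S$ be the pull-back of a general member of $|n^2L_0|$. It is smooth and is
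disjoint from every $E_i$. Thus
$$
n^2L|_S-K_S=-\sigma^*K_{X_0}|_S
$$
is nef. The curves contracted by $|S|$ lie in the divisors $E_i$, and $-K_X$ is
ample on each $E_i$. Hence Theorem \ref{thm1.1} applies with $\Delta=0$,
$\tau=n^2$, and $\nu(Z)=k+1$.
\end{proof}

\begin{thebibliography}{DEL}

\bibitem[AW]{aw}
M.~Andreatta, J.~A.~Wi\'sniewski, A note on nonvanishing and applications,
Duke Math. J. \textbf{72} (1993), 739--755.

\bibitem[AS]{as}
U.~Angehrn, Y.-T.~Siu, Effective freeness and point separation for adjoint
bundles, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[B]{butler}
D.~C.~Butler, Normal generation of vector bundles over a curve,
J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem[Da]{dao}
K.~Dao, Fujita's very ampleness conjecture for $\mathbb P^{n-1}$-bundles over
curves, preprint (2026), arXiv:2611.09532.

\bibitem[dFH]{dfh}
T.~de~Fernex, C.~D.~Hacon, Singularities on normal varieties,
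Compos. Math. \textbf{145} (2009), 393--414.

\bibitem[De]{demailly}
J.-P.~Demailly, A numerical criterion for very ample line bundles,
J. Differential Geom. \textbf{37} (1993), 323--374.

\bibitem[DEL]{del}
J.-P.~Demailly, L.~Ein, R.~Lazarsfeld, A subadditivity property of multiplier
ideals, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[DP]{dp}
O.~Dumitrescu, E.~Postinghel, Positivity of divisors on blown-up projective
spaces, I, arXiv:1506.04726.

\bibitem[ELN]{eln}
L.~Ein, R.~Lazarsfeld, M.~Nakamaye, Zero-estimates, intersection theory, and a
theorem of Demailly, in {\em Higher-dimensional complex varieties (Trento,
1994)}, de Gruyter, Berlin, 1996, 183--207.

\bibitem[Fn1]{fujino-as}
O.~Fujino, Effective base point free theorem for log canonical pairs, II.
Angehrn--Siu type theorems, Michigan Math. J. \textbf{59} (2010), 303--312.

\bibitem[Fn2]{fujino-fund}
O.~Fujino, Fundamental theorems for the log minimal model program,
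Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fn3]{fujino-span}
O.~Fujino, A relative spannedness for log canonical pairs and quasi-log
canonical pairs, preprint (2020), version 0.15.

\bibitem[Ft]{fujita}
T.~Fujita, On polarized manifolds whose adjoint bundles are not semipositive,
in {\em Algebraic geometry, Sendai, 1985}, Adv. Stud. Pure Math. \textbf{10},
North-Holland, Amsterdam, 1987, 167--178.

\bibitem[H]{han}
J.~Han, A linear bound for Fujita's freeness conjecture, preprint (2026),
arXiv:2609.01574.

\bibitem[K]{keeler}
D.~S.~Keeler, Fujita's conjecture and Frobenius amplitude,
Amer. J. Math. \textbf{130} (2008), 1327--1336.

\bibitem[La]{laz}
R.~Lazarsfeld, {\em Positivity in algebraic geometry I, II},
Springer, Berlin, 2004.

\bibitem[Le]{lech}
C.~Lech, Note on multiplicities of ideals, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem[O]{openai}
OpenAI, Fujita's freeness conjecture, preprint (2026),
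\texttt{github.com/openai/math}.

\bibitem[R]{reider}
I.~Reider, Vector bundles of rank $2$ and linear systems on algebraic surfaces,
Ann. of Math. (2) \textbf{127} (1988), 309--316.

\bibitem[S]{siu}
Y.-T.~Siu, Effective very ampleness, Invent. Math. \textbf{124} (1996),
563--571.

\end{thebibliography}

\end{document}
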